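# The systolic inequality without hypersurfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guth proved that a closed Riemannian $n$-manifold contains a ball of large volume if it carries $n$ long mod 2 cohomology classes of degree one with nonzero product. We give a short proof that uses no hypersurfaces, no coarea formula and no Poincaré duality. We remove $n$ sets from the manifold, each of the largest possible volume, and count with Pascal's rule. The proof also gives the best known constant.

## 1. Introduction

We write $B(p,r)$ for an open ball, $|X|$ for Riemannian volume, and $\omega_n$ for the volume of the Euclidean unit $n$-ball. For $\alpha\in H^1(M;\mathbb Z_2)$, let $L(\alpha)$ be the infimum of the lengths of loops on which $\alpha$ is nonzero.

**Theorem.** *Let $M$ be a closed Riemannian $n$-manifold and let $R>0$. Suppose that $\alpha_1,\dots,\alpha_n\in H^1(M;\mathbb Z_2)$ satisfy $\alpha_1\smile\dots\smile\alpha_n\neq0$ and $L(\alpha_i)\ge 2R$ for all $i$. Then there is a point $p\in M$ such that*
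$$|B(p,r)|\ge\frac{(2r)^n}{n!}\qquad\text{for all }0<r\le R.$$

Let $\operatorname{Sys}(M)$ be the length of a shortest non-contractible loop. On $T^n$ and $\mathbb{RP}^n$ the hypotheses hold with $2R=\operatorname{Sys}(M)$. Every metric on these manifolds therefore satisfies Gromov's systolic inequality [Gr] in the form $\operatorname{Sys}(M)^n\le n!\,|M|$.

### Previous results

Guth [Gu, Theorem 3] proved that some ball of radius $R$ has volume at least $c_nR^n$, with $c_n=(4n)^{-n}$. His proof uses nearly minimal hypersurfaces and induction on the dimension. Nakamura [Nak, Theorem 2.3] refined it to obtain $c_n=2^n/n!$. To my knowledge this is still the best constant in general dimension.

Papasoglu [Pa] and Nabutovsky [Nab] replaced homologically minimal hypersurfaces by nearly minimal separating sets. This gave the simplest known proof of the systolic inequality for all essential manifolds; see also Petrunin's notes [Pe].

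Avvakumov, Balitskiy, Hubard and Karasev [ABHK] found a discrete version of the method, which counts vertices of simplicial complexes by recursions of Pascal type. In a separate proof they extended Nakamura's bound to Riemannian polyhedra. Related counting results for graphs are in [KST, KK].

### What is new

The proof is new; the constant is Nakamura's. From [Gu, Pa] I keep the idea of making an extremal choice and testing it against a ball. Testing on both sides to gain a factor 2 is Nakamura's idea, and the recursion in Section 2 is the analogue for measures of the vertex count in [ABHK].

The new step is the extremal problem. In a double cover, we take **a set of largest volume that stays at distance at least $2\varepsilon$ from its antipodal image**. This set needs no regularity. Nothing is triangulated or smoothed, and no space or measure of lower dimension appears.

| In the earlier Riemannian proofs | Here |
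|---|---|
| A nearly minimal smooth hypersurface or subpolyhedron | A compact set of maximal volume |
| Surgery along a sphere, with smoothing or Sard's theorem | Adding one ball to a set and deleting another |
| Curve factoring and duality inside a ball | The triangle inequality |
| The coarea formula, in every dimension up to $n$ | Additivity of volume and Pascal's rule |
| Descent in dimension by Poincaré duality or Urysohn width | The Lusternik–Schnirelmann lemma |

Section 2 is a complete proof of Guth's theorem, with any $c_n<\omega_n/n!$. Section 3 raises the constant to $2^n/n!$ by replacing one small ball with a small cube, in the manner of Besicovitch [B]. Section 4 gives two by-products, which are not needed for the Theorem.

Besides covering spaces and relative cup products, we use three textbook facts.

* **(F1)** The nonempty closed subsets of a compact metric space form a compact space in the Hausdorff distance [BBI, §7.3].
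* **(F2)** On a closed Riemannian $n$-manifold, $|B(x,t)|/t^n\to\omega_n$ as $t\to0$, uniformly in $x$.
* **(F3)** If $U$ is open in a Riemannian $n$-manifold and $F\colon U\to\mathbb R^n$ is locally Lipschitz, then $|F(U)|\le\int_U|\det dF|$ [Fe, 3.2.3]. This is used only in Section 3.

## 2. The proof

Passing to a component on which the cup product is nonzero, we assume that $M$ is connected. Let $\pi_i\colon M_i\to M$ be the double cover defined by $\alpha_i$, with the lifted Riemannian metric and deck involution $x\mapsto -x$.

A path from $q$ to $-q$ projects to a loop on which $\alpha_i$ is nonzero, so $d(q,-q)\ge2R$. Hence for $r\le R$ the balls $B(q,r)$ and $B(-q,r)$ are disjoint, and $\pi_i$ maps each of them bijectively onto $B(\pi_i(q),r)$, preserving volume.

**Lemma 1** (Lusternik–Schnirelmann). *If $V_i\subset M_i$ are open and $V_i\cap(-V_i)=\emptyset$ for $i=1,\dots,n$, then the sets $W_i=\pi_i(V_i)$ do not cover $M$.*

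*Proof.* The cover $\pi_i$ has a section over $W_i$. So $\alpha_i$ vanishes on $W_i$ and comes from $H^1(M,W_i;\mathbb Z_2)$. The nonzero product of the $\alpha_i$ then comes from $H^n(M,\bigcup W_i;\mathbb Z_2)$, so $\bigcup W_i\ne M$. ∎

Fix $0<\varepsilon<R$. Call a nonempty Borel set $A\subset M_i$ *admissible* if
$$d(a,-b)\ge2\varepsilon\qquad\text{for all }a,b\in A.$$
For example, a single point is admissible.

**Lemma 2.** *For every $i$ and every Borel set $X\subset M$ there is an admissible $A\subset M_i$ such that $Y=X\setminus\pi_i(A)$ satisfies*
$$|X\cap B(p,r+2\varepsilon)|\ \ge\ |X\cap B(p,r)|+2\,|Y\cap B(p,r)|\tag{1}$$
*for all $p\in M$ and $0<r\le R-2\varepsilon$.*

*Proof.* For $S\subset M_i$ put $\mu(S)=|S\cap\pi_i^{-1}(X)|$. Choose an admissible $A$ with $\mu(A)$ maximal. It exists by (F1): admissibility passes to closures and Hausdorff limits, and a finite measure is upper semicontinuous on closed sets.

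Let $q$ be a lift of $p$, and put $D=B(q,r)$ and $E=B(q,r+2\varepsilon)$. Then
$$A'=\bigl(A\setminus(-E)\bigr)\cup D$$
is admissible. Indeed, let $a,b\in A'$. If both lie in $A$, there is nothing to check. Otherwise, by symmetry, assume $b\in D$. Then $-b\in-D$ and $a\notin-E$, so $d(a,-b)\ge2\varepsilon$.

Thus $\mu(A')\le\mu(A)$. Since $\mu$ is invariant under the involution, this gives the first inequality below. The second holds because $-A$ is also a maximizer:
$$\mu(D\setminus A)\le\mu\bigl(E\cap(-A)\bigr),\qquad \mu\bigl(D\setminus(-A)\bigr)\le\mu(E\cap A).$$
Put $C=D\setminus(A\cup(-A))$, and note that $A$ and $-A$ are disjoint. The two sets on the left have union $D$ and intersection $C$. The two sets on the right are disjoint subsets of $E\setminus C$. Adding the inequalities gives
$$\mu(D)+\mu(C)\le\mu(E)-\mu(C).$$
Projected to $M$, this is (1). ∎

**Proof of Guth's theorem.** Start with $X_0=M$ and apply Lemma 2 for $i=1,\dots,n$ in turn. This gives admissible sets $A_i\subset M_i$ and remainders $X_i=X_{i-1}\setminus\pi_i(A_i)$.

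Take $p\in M$, $\rho>0$ and an integer $m\ge0$ with $\rho+2m\varepsilon\le R$. By (1), the numbers $v_i(j)=|X_i\cap B(p,\rho+2j\varepsilon)|$ satisfy
$$v_{i-1}(j+1)\ge v_{i-1}(j)+2v_i(j)\qquad(1\le i\le n,\ \ 0\le j<m).$$
Hence $v_{n-k}(j)\ge2^k\binom jk v_n(0)$. This is clear if $k=0$ or $j=0$, and Pascal's rule gives the remaining cases. In particular,
$$|B(p,\rho+2m\varepsilon)|\ \ge\ 2^n\binom mn\,|X_n\cap B(p,\rho)|.\tag{2}$$

The open $\varepsilon$-neighbourhood $V_i$ of $A_i$ is disjoint from $-V_i$. By Lemma 1, some point $p$ lies in none of the sets $\pi_i(V_i)$. This means that $B(p,\varepsilon)\subset X_n$. Taking $\rho=\varepsilon=R/(2m+1)$ in (2), with $m\ge n$, we obtain a point $p$ with
$$|B(p,R)|\ \ge\ 2^n\binom mn\,\Bigl|B\Bigl(p,\frac R{2m+1}\Bigr)\Bigr|.\tag{3}$$
By (F2), the right side tends to $\omega_nR^n/n!$ as $m\to\infty$. So for any $c_n<\omega_n/n!$, some ball of radius $R$ has volume at least $c_nR^n$. ∎

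## 3. The constant $2^n/n!$

We used above that $X_n$ contains a ball of radius $\varepsilon$. In fact, near some point it has almost the volume of a cube of side $2\varepsilon$.

**Lemma 3.** *Let $0<\theta<1$, and let $N$ be an integer with $N\omega_n(1-\theta)^n>2^n$. For all sufficiently small $\varepsilon$ there is a point $p$ with*
$$|X_n\cap B(p,2N\varepsilon)|\ge(2\theta\varepsilon)^n.$$

*Proof.* Assume $2N\varepsilon<R$. The function
$$f_i(x)=\tfrac12\bigl(d(x,-A_i)-d(x,A_i)\bigr)$$
on $M_i$ is odd, 1-Lipschitz, and at least $\varepsilon$ on $A_i$. So $h=\max_i|f_i|$ is a well-defined 1-Lipschitz function on $M$, and $\{h<\varepsilon\}\subset X_n$. Consider the components $U$ of the open set $\{h<\theta\varepsilon\}$ that contain a zero of $h$. There are finitely many, because the zero set is compact.

*Case 1: some $U$ contains a point $p$ with $U\not\subset B(p,2N\varepsilon)$.* Being connected, $U$ contains points at distances $0,2\varepsilon,\dots,2(N-1)\varepsilon$ from $p$. The $N$ balls of radius $(1-\theta)\varepsilon$ about these points are disjoint and lie in $X_n\cap B(p,2N\varepsilon)$. By (F2), their total volume exceeds $(2\varepsilon)^n$ when $\varepsilon$ is small.

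*Case 2: every $U$ lies in a ball of radius $2N\varepsilon$.* Then each cover is trivial over $\overline U$. Choosing one sheet of each gives a map
$$F=(f_1,\dots,f_n)\colon\ \overline U\to Q=[-\theta\varepsilon,\theta\varepsilon]^n,\qquad F(\partial U)\subset\partial Q.$$

Suppose that for every $U$ this map misses an interior point $y$ of $Q$. Compose $F$ with the radial retraction $Q\setminus\{y\}\to\partial Q$, extend its coordinates oddly to the other sheets, and leave the $f_i$ unchanged elsewhere. Nothing changes over $\partial U$, so we obtain continuous odd functions $g_i$ on $M_i$. There is no point of $M$ over which they all vanish. This contradicts Lemma 1 for $V_i=\{g_i>0\}$.

So for some $U$, the image $F(U)$ contains the interior of $Q$. Almost everywhere the rows of $dF$ have length at most 1, so $|\det dF|\le1$. By (F3), $|U|\ge(2\theta\varepsilon)^n$. Since $U\subset X_n$, we are done. ∎

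**Proof of the Theorem.** Take $\theta_k\to1$ and corresponding integers $N_k$. Choose $\varepsilon_k$ so small that Lemma 3 gives a point $p_k$ and that $N_k\varepsilon_k\to0$. Passing to a subsequence, assume $p_k\to p$.

Let $0<s<r\le R$ and put $m_k=\lfloor s/(2\varepsilon_k)\rfloor-N_k$, so that $2m_k\varepsilon_k\to s$. For large $k$, inequality (2) with $\rho=2N_k\varepsilon_k$ gives
$$|B(p,r)|\ \ge\ |B(p_k,s)|\ \ge\ 2^n\binom{m_k}{n}(2\theta_k\varepsilon_k)^n .$$
The right side tends to $(2s)^n/n!$. Now let $s\to r$. ∎

## 4. Two by-products

### Arbitrary measures

The proof of (3) uses neither the dimension of $M$ nor any special property of Riemannian volume. For a finite Borel measure $\nu$ on $M$, simply put $\mu(S)=\int_X\#\bigl(S\cap\pi_i^{-1}(x)\bigr)\,d\nu(x)$ in Lemma 2. The same proof then gives the following.

**Proposition 4.** *Let $M$ be a connected finite polyhedron with a length metric inducing its topology, and let $\nu$ be a finite Borel measure on it. Suppose that $\alpha_1,\dots,\alpha_n\in H^1(M;\mathbb Z_2)$ have nonzero product and $L(\alpha_i)\ge2R>0$. Then for every integer $m\ge n$ there is a point $p$ with*
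$$\nu\bigl(B(p,R)\bigr)\ge2^n\binom mn\,\nu\Bigl(B\Bigl(p,\frac R{2m+1}\Bigr)\Bigr).$$

### Essential manifolds

The argument also proves Gromov's systolic inequality for all essential manifolds in the sense of [Gr], though with a weaker constant than that of [Nab]. Call an open subset of $M$ *trivial* if every loop in it is contractible in $M$. In place of Lemma 1 we use its classical counterpart: a closed essential $n$-manifold cannot be covered by $n$ trivial open sets (Schwarz [S]; see Karasev's argument in [Nab]).

**Proposition 5.** *Let $M$ be a closed connected essential Riemannian $n$-manifold and let $R=\operatorname{Sys}(M)/2$. Then $\sup_p|B(p,R)|\ge\omega_n(R/2)^n/n!$.*

*Proof.* Balls of radius at most $R$ are trivial, because they lift to the universal cover. Now call a nonempty Borel set $A\subset M$ admissible if its open $\varepsilon$-neighbourhood is trivial. This property passes to closures. It also passes to Hausdorff limits, because a loop in the neighbourhood of the limit lies in the neighbourhoods of all late terms. So, given $X$, some admissible $A$ maximizes $|X\cap A|$. Put $Y=X\setminus A$.

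Let $D=B(p,r)$ and $E=B(p,r+2\varepsilon)$, with $r+2\varepsilon\le R$. The set $(A\setminus E)\cup D$ is admissible, since the $\varepsilon$-neighbourhoods of its two pieces are disjoint and trivial. By maximality,
$$|X\cap D|\le|X\cap A\cap E|\le|X\cap E|-|Y\cap D|.$$
This is (1) with 1 in place of the factor 2. Apply it $n$ times as before. The $\varepsilon$-neighbourhoods of the $n$ chosen sets do not cover $M$, so we obtain (3) without the factor $2^n$. Let $m\to\infty$. ∎
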